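\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\St}{St}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Hypothesis H over small finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11T55, 12E25, 11T06}

\begin{abstract}
Over every finite field, we prove that Schinzel's Hypothesis H with constant
coefficients holds for almost all families of polynomials of large degree. For
every admissible family we prove it up to a number of prime factors that is
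bounded by an absolute constant. The full conjecture remains open; we reduce it
to a case of the Bateman--Horn conjecture for single polynomials.
\end{abstract}
\maketitle

\section{Introduction and results}

Let $q$ be a power of a prime $p$ and let $f_1,\ldots,f_s\in\F_q[X]$ be monic
irreducible polynomials. We say that this family \textbf{satisfies (H)} if there
are infinitely many monic $g\in\F_q[T]$ for which
\[
f_1(g(T)),\ \ldots,\ f_s(g(T))
\]
are all irreducible. Setting $T=0$ shows that such a family is
\textbf{admissible}: the product $f_1\cdots f_s$ does not vanish on all of
$\F_q$. The constant coefficient case of Schinzel's Hypothesis H is the converse,
see \cite{Pollack}.

\begin{conjecture}\label{conj}
Every admissible family satisfies \textnormal{(H)}.
\end{conjecture}

Bary-Soroker \cite{BSemb} finds such substitutions $g$ over fields with a
suitable pseudo algebraically closed extension, by solving an embedding problem.
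Over $\F_q$ this works once $q$ is large in terms of the degrees of the $f_i$.
The general theorems of Bender and Wittenberg \cite{BW}, Pollack \cite{Pollack},
Bary-Soroker \cite{BSval} and Entin \cite{Entin} need the same assumption. Sawin
and Shusterman \cite{SS1,SS2} obtain asymptotic formulas over a fixed field, also
for non-constant coefficients, when the total degree is two and $q$ is a large
power of an odd prime.

We consider the opposite range, in which $q$ is fixed and arbitrary and the
degrees are unbounded. This range is needed, for instance, in the minimal
ramification problem \cite[Definition~4.14]{BEF}. We do not prove
Conjecture~\ref{conj}, which as far as we know is open even for $s=1$. Our main
result is that it holds for almost all families. Let $\I_d$ be the set of monic
irreducible polynomials of degree $d$ over $\F_q$.

\begin{theorem}\label{thm:main}
Let $d_1,\ldots,d_s\geq 2$, let $d=\min d_i$, and let $\beta$ be the proportion
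of families in $\I_{d_1}\times\cdots\times\I_{d_s}$ that do not satisfy
\textnormal{(H)}.
\begin{enumerate}
\item[(a)] We have $\beta=O(\log d/d)$, with a constant depending only on $p$
and $s$.
\item[(b)] There is $c>0$, depending only on $p$, with the following property.
Let $r\nmid 2p$ be a prime at which all $d_i$ have the same valuation, possibly
zero. If $\max(r,s\log d)\leq cd/\log r$, then
\[
\beta\leq\exp(-cd/\log r).
\]
\end{enumerate}
\end{theorem}

For equal degrees we may take $r=3$ or $r=5$ in (b). The proportion of
exceptions is then exponentially small in $d$, even if $s$ is as large as a
constant times $d/\log d$. For fixed $s$ and $\max d_i\leq d^{A}$, some prime
$r=O(\log d)$ does not divide $2pd_1\cdots d_s$, so
$\beta\leq\exp(-c'd/\log\log d)$ for large $d$.

\begin{remark}
The closest earlier result is due to Pollack \cite{Pollack}. For $s=1$ he uses
the substitutions $T^{\ell^k}$ to bound $\beta$ by a negative power of $d$.
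Assuming the $abc$ conjecture he obtains an exponential bound that is stronger
than ours. (A proof of Vojta's conjecture has recently been announced
\cite{OAI}. We make no use of it.) These substitutions cannot handle arbitrary
degrees: over $\F_2$, if $d_1$ and $d_2$ are coprime, then no $T^k+a$ with $k>1$
keeps both $f_1$ and $f_2$ irreducible.

Over $\mathbb{Z}$, Skorobogatov and Sofos \cite{SkSo} prove that almost all
admissible families take simultaneous prime values. There it is not known that
any non-linear polynomial takes infinitely many.
\end{remark}

In \cite{BSemb} the cover is given and one looks for a good specialization. Here
the specializations are given, being the roots of the $f_i$, and we look for a
good cover. We construct exponentially many covers of $\Gm$ of degree $n$ with
group $A_n$, almost all pairs of which are independent. Their shape is of a kind
studied by Abhyankar \cite{Abh}. A second moment argument shows that one of them
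is usually inert at all the roots, and stays inert after a further Kummer step.
A Kummer tower then yields infinitely many substitutions. This last device is
due to Hall \cite{Hall} and Pollack \cite{Pollack}.

The next two results concern all families. In the first, the number of prime
factors does not depend on the degrees or on $s$, in contrast with the bounds
given by sieves.

\begin{theorem}\label{thm:almost}
Let $f_1,\ldots,f_s$ be an admissible family, of degrees $d_1,\ldots,d_s$.
\begin{enumerate}
\item[(a)] For infinitely many monic $g$, each $f_i(g(T))$ is the product of an
irreducible polynomial of degree $d_i$ and of $\gcd(d_i,p-1)$ further
irreducible polynomials.
\item[(b)] Unless $p$ lies in a fixed set of at most two primes, there are
infinitely many monic $g$ for which each $f_i(g(T))$ has at most three
irreducible factors.
\end{enumerate}
Thus Conjecture~\ref{conj} holds with two factors in place of one if $p=2$, and
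with an absolute (ineffective) number of factors over every finite field.
\end{theorem}

Both parts are short deductions from known ideas. Part (a) applies a
construction of Ore \cite{Ore} and Varshamov \cite{Var} to several polynomials
at once. Part (b) follows the work of Gupta and Murty \cite{GM} and Heath-Brown
\cite{HB} on primitive roots.

The last result removes the need to treat several polynomials simultaneously.

\begin{theorem}\label{thm:reduction}
Assume that for every $m\geq1$ prime to $p$ there is a monic $h\in\F_q[T]$, of
positive degree divisible by $p$, such that $Th(T)^m-1$ is irreducible. Then
Conjecture~\ref{conj} holds over $\F_q$.
\end{theorem}

\begin{remark}
The polynomial $TX^m-1$ is irreducible, separable in $X$, and has no local
obstruction. So the Bateman--Horn conjecture for this one polynomial predicts a
suitable $h$ in every large degree. We cannot prove this. The method does give
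unconditional examples, see Section~\ref{sec:example}.
\end{remark}

\section{Background}

Throughout, $k$ is an algebraic closure of $\F_q$ and $Q$ is a power of $q$.

\subsection{Substitutions}\label{sec:subst}
Let $f\in\I_d$ have a root $\omega$, let $Q=q^d$, and let $g\in\F_q[T]$ be
non-constant. By Capelli's lemma, the norm takes the irreducible factors of
$g(T)-\omega$ over $\F_Q$ bijectively to those of $f(g(T))$ over $\F_q$. It
multiplies degrees by $d$.

If $\ell$ is an odd prime and $\theta$ is not an $\ell$-th power in a field $F$,
then $T^{\ell^j}-\theta$ is irreducible over $F$ for all $j$
\cite[Theorem~VI.9.1]{Lang}. Together these facts give the following.

\begin{lemma}\label{lem:tower}
Let $\ell$ be an odd prime. Assume that $g(T)-\omega$ is irreducible over $\F_Q$
and that its root $\theta$ is not an $\ell$-th power in $\F_Q(\theta)$. Then
$f(g(T^{\ell^j}))$ is irreducible for every $j\geq0$.
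\end{lemma}

\subsection{Parity}\label{sec:swan}
Let $W$ be the ring of Witt vectors of $\F_Q$ and let $P\in W[T]$ be monic with
separable reduction. By the theorem of Stickelberger and Swan \cite{Swan},
Frobenius is an even permutation of the roots of the reduction if and only if
the discriminant of $P$ is a square in $W$. Every element of $1+4pW$ is a
square, by Hensel's lemma.

\subsection{Frobenius averages}\label{sec:weil}
Let $\pi$ be the \'etale fundamental group of $\Gm$ over $\F_Q$ and let
$\bar\pi\leq\pi$ be the geometric fundamental group. For $\omega\in\F_Q^*$ let
$\phi_\omega\in\pi$ be a Frobenius element. We write $\EE$ for the average over
$\omega\in\F_Q^*$.

Let $\rho$ be a continuous finite-dimensional complex representation of $\pi$.
Let $\Sw(\rho)$ be the sum of its Swan conductors at $0$ and $\infty$. This is
the sum of all upper ramification breaks of $\rho$ at these points, counted with
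multiplicity. By the Grothendieck--Ogg--Shafarevich formula, the Euler
characteristic of $\rho$ on $\Gm$ is $-\Sw(\rho)$. If $\pi$ acts trivially on
$\rho^{\bar\pi}$, then the trace formula and Weil's theorem, applied to the
complement of $\rho^{\bar\pi}$, give
\begin{equation}\label{eq:weil}
\bigl|\EE\tr\rho(\phi_\omega)-\dim\rho^{\bar\pi}\bigr|
\leq\frac{\Sw(\rho)\sqrt{Q}}{Q-1}\leq 2\Sw(\rho)\,Q^{-1/2}.
\end{equation}
See \cite[Chapters 1--3]{Katz}.

\section{Proof of Theorem~\ref{thm:main}}

Let $r$ and $\ell$ be primes that do not divide $2p$. Let $n$ be an integer with
\begin{equation}\label{eq:n}
n\equiv1\pmod{4p},\qquad r\mid n,\qquad n\geq n_0,
\end{equation}
where $n_0$ is sufficiently large in terms of $p$ alone. By the prime number
theorem in arithmetic progressions there is a prime $m\equiv1\pmod{4p}$ with
$n/2<m<2n/3$. Put $b=(n-m)/4p$, so that $n/12p<b<n/2$ and $b\geq2$. For
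$h\in\I_b$ define
\[
g_h(T)=T^mh(T)^{4p}.
\]
This polynomial is monic of degree $n$ and satisfies $Tg_h'=g_h$. Hence it is
\'etale over $\Gm$. Let $\Theta_h$ be the set of roots of $g_h(T)-X$ in a
separable closure of $k(X)$, and let $M_h=k(\Theta_h)$. Since $n$ is odd, the
product of the roots is $X$.

\subsection{The Galois groups}

\begin{lemma}\label{lem:An}
The Galois group of $g_h(T)-X$ is $A_n$, both over $k(X)$ and over $\F_q(X)$.
\end{lemma}

\begin{proof}
The group over $k(X)$ is transitive. The ramification index of $g_h$ at $T=0$ is
$m$, so the group has an element of order $m$. As $m>n/2$, this element is an
$m$-cycle and the group is primitive. As $m\leq n-3$, the group contains $A_n$
by Jordan's theorem \cite[Theorem~13.9]{Wie}.

By Chebotarev's theorem it remains to show that Frobenius is even on the roots
of $g_h-\omega$, for all $Q$ and all $\omega\in\F_Q^*$. Lift $h$ to a monic
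polynomial $\tilde h$ over $W$ and lift $\omega$ to $\tilde\omega$. Put
$\tilde g=T^m\tilde h^{4p}$. Let $\theta$ be the class of $T$ in
$W[T]/(\tilde g-\tilde\omega)$; its norm is $\tilde\omega$. Since
$T\tilde g'\equiv\tilde g\pmod{4p}$, we have
$\theta\tilde g'(\theta)\equiv\tilde\omega\pmod{4p}$. As $n\equiv1\pmod 4$, the
discriminant of $\tilde g-\tilde\omega$ is the norm of $\tilde g'(\theta)$. It is
therefore congruent to $\tilde\omega^{\,n-1}$ modulo $4p$, hence a square. Now
apply Section~\ref{sec:swan}.
\end{proof}

Call $h,h'\in\I_b$ \textbf{independent} if $M_h\neq M_{h'}$. Since $A_n$ is
simple, in this case $\gal(M_hM_{h'}/k(X))=A_n\times A_n$.

\begin{lemma}\label{lem:indep}
Each $h\in\I_b$ is independent of all but at most $n$ elements of $\I_b$.
\end{lemma}

\begin{proof}
Assume $M_h=M_{h'}$. For $n\geq7$ every subgroup of index $n$ in $A_n$ is a
point stabilizer. So $k(\theta)=k(\theta')$ for some $\theta\in\Theta_h$ and
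$\theta'\in\Theta_{h'}$. Thus $g_{h'}=g_h\circ\nu$ for a M\"obius transformation
$\nu$. It fixes $\infty$. It also fixes $0$, which for both polynomials is the
only zero of multiplicity prime to $p$. Comparing leading coefficients gives
$\nu(T)=\zeta T$ with $\zeta^n=1$.
\end{proof}

Since $|\I_b|\geq q^b/2b>n$, every $h$ belongs to an independent pair.

\begin{lemma}\label{lem:kummer}
Let $h,h'$ be independent, $u\in\F_\ell^{\Theta_h}$ and
$u'\in\F_\ell^{\Theta_{h'}}$. If $u$ or $u'$ is not a constant vector, then
\[
\prod_{\theta\in\Theta_h}\theta^{u_\theta}
\prod_{\theta'\in\Theta_{h'}}\theta'^{\,u'_{\theta'}}
\]
is not an $\ell$-th power in $M=M_hM_{h'}$.
\end{lemma}

\begin{proof}
The pairs $(u,u')$ that give an $\ell$-th power form an $A_n\times A_n$-module
$R$. Assume $(u,u')\in R$ with, say, $u$ non-constant. Choose a $3$-cycle
$\sigma$ on $\Theta_h$ with $v=\sigma u-u\neq0$. Then $(v,0)\in R$, and $v$ has
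at most three non-zero entries. Choose $\theta_1$ in the support of $v$ and
distinct $\theta_2,\theta_3,\theta_4$ outside it. Applying
$(\theta_1\,\theta_2)(\theta_3\,\theta_4)-1$ to $v$ shows that
$\theta_1/\theta_2$ is an $\ell$-th power in $M$.

The group $\gal(M/k(\theta_1,\theta_2))=A_{n-2}\times A_n$ is perfect, so
$\theta_1/\theta_2$ is already an $\ell$-th power in $k(\theta_1,\theta_2)$. Its
norm to $k(\theta_1)$ is
\[
\frac{\theta_1^{\,n}}{X}=\Bigl(\frac{\theta_1^{\,b}}{h(\theta_1)}\Bigr)^{4p}.
\]
This function has poles of order $4p$. Since $\ell\nmid4p$, it is not an
$\ell$-th power, a contradiction.
\end{proof}

\subsection{Two moments}
Assume that the order of $Q$ modulo $\ell$ is $1$ or $r$. We define a function
$w_h\colon\F_Q^*\to\{0,1\}$ and a number $\mu$ as follows.
\begin{itemize}
\item If the order is $r$, then $w_h(\omega)=1$ exactly when $g_h-\omega$ is
irreducible over $\F_Q$ and its roots are not $\ell$-th powers in $\F_{Q^n}$. We
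put $\mu=\frac2n(1-\frac1\ell)$.
\item If the order is $1$, then $w_h(\omega)=1$ exactly when $g_h-\omega$ is
irreducible over $\F_Q$. We put $\mu=\frac2n$.
\end{itemize}
In both cases $\mu\geq1/n$. The prime $\ell$ may be very large, so it is
essential that the next bound does not depend on it.

\begin{lemma}\label{lem:moments}
For independent $h,h'$, both $|\EE\,w_h-\mu|$ and $|\EE\,w_hw_{h'}-\mu^2|$ are
at most $2n(2r)^{2n}Q^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\St_h$ be the standard representation of $\pi$ of dimension $n-1$ given by
its action on $\Theta_h$. The class function
\[
\lambda_h(\gamma)=\frac1n\det(1-\gamma\mid\St_h)
=\frac1n\sum_{j=0}^{n-1}(-1)^j\tr\bigl(\gamma\mid\textstyle\bigwedge^j\St_h\bigr)
\]
is $1$ if $\gamma$ acts as an $n$-cycle and $0$ otherwise. So if $Q$ has order
$1$, then $w_h(\omega)=\lambda_h(\phi_\omega)$.

Assume that $Q$ has order $r$. Let $B_h$ be the set of ways to choose an
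$\ell$-th root of each $\theta\in\Theta_h$. The $\theta$ are units over $\Gm$, so
$\pi$ acts on $B_h$. The set $B_h$ is a torsor under $\mu_\ell^{\Theta_h}$, where
$\mu_\ell$ is the group of $\ell$-th roots of unity. Hence
\[
\mathbb{C}[B_h]=\bigoplus_\chi L_\chi,
\]
where $\chi=(\chi_\theta)_{\theta\in\Theta_h}$ runs over the tuples of characters
of $\mu_\ell$ and each $L_\chi$ is a line. An element $\gamma\in\pi$ takes
$L_\chi$ to $L_{\gamma\chi}$, where
$(\gamma\chi)_{\gamma\theta}=\chi_\theta\circ\gamma^{-1}$. Let $V_h$ be the sum of
those $L_\chi$ for which the $\chi_\theta$ are not all equal but lie in a single
orbit of $\psi\mapsto\psi^Q$. This is a subrepresentation, and
$\dim V_h\leq\ell r^{n-1}$.

Suppose that $\phi_\omega$ acts on $\Theta_h$ as an $n$-cycle. It acts on
$\mu_\ell$ as the $Q$-th power map, and $Q^n\equiv1\pmod\ell$. So a tuple $\chi$
fixed by $\phi_\omega$ is determined by one entry, which is arbitrary. Since
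$Q\not\equiv1\pmod\ell$, the lines of all non-trivial fixed tuples lie in $V_h$.
The line of the trivial tuple contributes $1$ to the trace, and the lines that
are moved contribute $0$. Therefore $1+\tr(\phi_\omega\mid V_h)$ is the number of
fixed points of $\phi_\omega$ in $B_h$. This is the number of $\ell$-th roots in
$\F_{Q^n}$ of a given root of $g_h-\omega$, which is $0$ or $\ell$. It follows
that for every $\omega\in\F_Q^*$
\begin{equation}\label{eq:w}
w_h(\omega)=\lambda_h(\phi_\omega)
\Bigl(1-\frac1\ell-\frac1\ell\tr(\phi_\omega\mid V_h)\Bigr).
\end{equation}

In both cases we have written $w_h=\sum a_\rho\tr\rho(\phi_\omega)$ with
\[
\sum|a_\rho|\dim\rho\leq\frac{2^{n-1}}{n}(1+r^{n-1})\leq(2r)^n.
\]
Multiplying out, we get such an expression for $w_hw_{h'}$ with the bound
$(2r)^{2n}$. We apply \eqref{eq:weil} to each $\rho$ in these expressions.

We first find the main terms. Let $\pi_0\leq\bar\pi$ be the subgroup that fixes
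$\Theta_h\cup\Theta_{h'}$ pointwise. It acts trivially on $\St_h$ and
$\St_{h'}$. On $L_\chi\otimes L_{\chi'}$ it acts by the Kummer character of a
product as in Lemma~\ref{lem:kummer}. That character is non-trivial if $\chi$ or
$\chi'$ is non-constant. So $\rho^{\bar\pi}=0$ whenever $V_h$ or $V_{h'}$ is a
tensor factor of $\rho$. The remaining $\rho$ factor through $A_n\times A_n$,
which is the image of both $\pi$ and $\bar\pi$ by Lemma~\ref{lem:An}. For them
$\pi$ acts trivially on $\rho^{\bar\pi}$, and $\dim\rho^{\bar\pi}$ is the average
of $\tr\rho$ over $A_n\times A_n$. The proportion of $n$-cycles in $A_n$ is
$2/n$. Hence the main terms are $\mu$ and $\mu^2$.

It remains to bound the Swan conductors. The curve $g_h^{-1}(\Gm)$ is the affine
line with $b+1$ points removed, so its Euler characteristic is $-b$. Thus
$\Sw(\mathbb{C}[\Theta_h])=b$, and all breaks of $\mathbb{C}[\Theta_h]$ are at
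most $b$. The upper ramification groups at $0$ and $\infty$ of index greater
than $b$ therefore fix $\Theta_h$ pointwise. They are pro-$p$ groups and act on
$B_h$ through $\mu_\ell^{\Theta_h}$, so they act trivially on $B_h$ too. The same
holds for $h'$. Hence $\Sw(\rho)\leq2b\dim\rho\leq n\dim\rho$ for every $\rho$
that occurs, and \eqref{eq:weil} gives the assertion.
\end{proof}

\subsection{The exceptional families}
Let $d_1,\ldots,d_s$, $d$ and $\beta$ be as in Theorem~\ref{thm:main}, and put
$Q_i=q^{d_i}$.

\begin{proposition}\label{prop:bound}
Assume that each $Q_i$ has order $1$ or $r$ modulo $\ell$, and let $s_1$ be the
number of $i$ for which the order is $1$. If $n$ satisfies \eqref{eq:n}, then
\begin{equation}\label{eq:bound}
\beta\leq C\Bigl(\frac{s_1}{\ell}+sn^3(2r)^{2n}q^{-d/2}
+n^{2s+2}q^{-n/12p}\Bigr)
\end{equation}
for an absolute constant $C$.
\end{proposition}

\begin{proof}
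Put $\varepsilon=2n^3(2r)^{2n}q^{-d/2}$. We may assume $s\varepsilon\leq1/4$.
Choose $\omega_i\in\F_{Q_i}^*$ uniformly and independently. Let $w_{h,i}$ and
$\mu_i$ be the function and the number attached above to $Q_i$. Put
\[
Z=\sum_{h\in\I_b}\prod_{i=1}^s w_{h,i}(\omega_i),\qquad
H=|\I_b|,\qquad \bar\mu=\prod_{i=1}^s\mu_i.
\]
Then $H\geq q^{n/12p}/n$ and $\bar\mu\geq n^{-s}$. The errors in
Lemma~\ref{lem:moments} are at most $\varepsilon\mu_i^2$. By
Lemma~\ref{lem:indep}, at most $nH$ pairs $(h,h')$ are not independent. Hence
\[
\EE Z\geq H\bar\mu(1-\varepsilon)^s,\qquad
\EE Z^2\leq H^2\bar\mu^2(1+\varepsilon)^s+nH.
\]
By the Cauchy--Schwarz inequality, the probability that $Z=0$ is at most
\[
1-\frac{(\EE Z)^2}{\EE Z^2}
=O\Bigl(s\varepsilon+\frac{n}{H\bar\mu^2}\Bigr)
=O\bigl(s\varepsilon+n^{2s+2}q^{-n/12p}\bigr).
\]
The probability that $\omega_i$ is an $\ell$-th power in $\F_{Q_i}$ for some $i$
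with $\ell\mid Q_i-1$ is at most $s_1/\ell$.

Suppose that neither event occurs, and choose $h$ with $w_{h,i}(\omega_i)=1$ for
all $i$. Then each $g_h-\omega_i$ is irreducible over $\F_{Q_i}$, and its root
$\theta_i$ is not an $\ell$-th power in $\F_{Q_i}(\theta_i)$. If $Q_i$ has order
$r$, this is the definition of $w_{h,i}$. If $Q_i$ has order $1$, it holds
because the norm of $\theta_i$ is $\omega_i$. If moreover each $\omega_i$
generates $\F_{Q_i}$ over $\F_q$, then by Lemma~\ref{lem:tower} the minimal
polynomials of the $\omega_i$ satisfy (H), with the substitutions
$g_h(T^{\ell^j})$.

All $\omega_i$ are generators with probability at least
$1-4sq^{-d/2}\geq1/2$. Conditioned on this event, their minimal polynomials are
uniformly distributed in $\I_{d_1}\times\cdots\times\I_{d_s}$. This proves
\eqref{eq:bound}.
\end{proof}

\subsection{Choice of the parameters}
By Zsigmondy's theorem, for every odd $t\geq3$ there is a prime $\ell$ modulo
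which $q$ has order $t$. Such a prime exceeds $t$ and does not divide $2p$.

To prove (a) we may assume that $d$ is large in terms of $p$ and $s$. Put
$y=d/(400p\log d)$ and choose a prime $r\in[y,2y]$. Choose $\ell$ such that $q$
has order $r$ modulo $\ell$. Then each $Q_i$ has order $1$ or $r$. There is an
$n$ satisfying \eqref{eq:n} with $y\leq n\leq4pr\leq d/(50\log d)$. The three
terms in \eqref{eq:bound} are then at most
\[
s/y,\qquad sd^3e^{d/25}2^{-d/2},\qquad d^{2s+2}2^{-y/12p}.
\]
Their sum is $O(\log d/d)$.

To prove (b), let $r^a$ be the exact power of $r$ that divides each $d_i$. Choose
$\ell$ such that $q$ has order $r^{a+1}$ modulo $\ell$. Then every $Q_i$ has
order $r$, so $s_1=0$. Put $x=d/\log r$. By assumption $3\leq r\leq cx$, so $x$
and $d\geq x$ are as large as we wish if $c$ is small. For small $c$ there is an
$n\in[x/100,x/50]$ satisfying \eqref{eq:n}. We have
$(2r)^{2n}\leq r^{4n}\leq e^{2d/25}$ and $n^{2s+2}\leq d^{4s}\leq e^{4cx}$. Hence
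\[
\beta\leq C\bigl(d^4e^{2d/25}2^{-d/2}+e^{4cx}2^{-x/1200p}\bigr)\leq e^{-cx},
\]
provided $c$ is small enough in terms of $p$. \qed

\section{Arbitrary families}

In this section $f_1,\ldots,f_s$ is an admissible family. We let $\omega_i$ be a
root of $f_i$, and put $d_i=\deg f_i$, $Q_i=q^{d_i}$ and $D=d_1\cdots d_s$. After
a translation of $X$ we may assume that all $\omega_i$ are non-zero.

\subsection{Proof of Theorem~\ref{thm:almost}(a)}
Let $t>D$ be a prime. Then $(p^t-1)/(p-1)$ is prime to $D$, because each of its
prime factors is $t$ or is congruent to $1$ modulo $t$. Let $\alpha$ generate
$\F_{p^t}^*$ and let $A\in\F_p[u]$ be its minimal polynomial. Let $\sigma$ be
the $q$-th power map of $k$. The kernel of $A(\sigma)$ on $k$ is a non-zero
vector space over $\F_p[u]/(A)=\F_{p^t}$, on which $\sigma$ acts as $\alpha$.
Let $V$ be a line in this space and put
\[
g(T)=\prod_{v\in V}(T-v).
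\]
This is an additive polynomial of degree $p^t$ with coefficients in $\F_q$.

The map $\sigma^{d_i}$ acts on $V$ as $\alpha^{d_i}\neq1$. Hence
$V\cap\F_{Q_i}=0$, and $g$ permutes $\F_{Q_i}$. So the roots of $g-\omega_i$ form
a coset $\eta_i+V$ with $\eta_i\in\F_{Q_i}$. The map $\sigma^{d_i}$ fixes
$\eta_i$, and on the other roots it has $\gcd(d_i,p^t-1)=\gcd(d_i,p-1)$ orbits.
By Section~\ref{sec:subst}, $f_i(g(T))$ factors as asserted. Finally, let $t$
vary. \qed

\subsection{Proof of Theorem~\ref{thm:almost}(b)}
We use the following case of \cite[Lemma~1]{HB}. There are $\alpha>1/4$ and
$\delta>0$ with this property. Let $\mathcal{L}$ be the set of primes
$\ell\equiv3\pmod{16}$ for which $N=(\ell-1)/2$ is either a prime, or a product
$r_1r_2$ of two primes with $N^\alpha\leq r_1\leq N^{1/2-\delta}$. Then
$\mathcal{L}$ has $\gg x/\log^2x$ elements up to $x$.

Call $p$ exceptional if $N$ divides the order of $p$ modulo $\ell$ for only
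finitely many $\ell\in\mathcal{L}$. We recall why at most two primes are
exceptional.

Given $j$ distinct primes $p_1,\ldots,p_j$, there are $O(y^{1+1/j})$ primes
$\ell$ modulo which they generate a group of order at most $y$. Indeed, by the
pigeonhole principle such an $\ell$ divides the numerator of a non-zero number
$p_1^{a_1}\cdots p_j^{a_j}-1$ with all $|a_i|\leq y^{1/j}$. There are $O(y)$ such
numerators, and each has $O(y^{1/j})$ prime factors.

Now take three distinct primes. Apart from
$O(x^{1-2\delta}+x^{4(1-\alpha)/3})=o(x/\log^2x)$ primes $\ell\leq x$, each of the
three has order greater than $2x^{1/2-\delta}$ modulo $\ell$, and together they
generate a group of order greater than $2x^{1-\alpha}$. Let
$\ell\in\mathcal{L}$ have these two properties. If $N$ is prime, it divides all
three orders. If $N=r_1r_2$, the first property shows that $r_2$ divides all
three orders, and the second shows that $r_1$ divides one of them. So one of the
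three primes is not exceptional.

Let $q=p^e$ with $p$ not exceptional. All prime factors of $N$ are at least
$N^{1/4}$. So there are infinitely many $\ell\in\mathcal{L}$ for which $N$ divides
the order of $p$ and is prime to $eD$. For these, each $Q_i$ has order $N$ or
$2N$ modulo $\ell$. Then $T^\ell-\omega_i$ has exactly one root in $\F_{Q_i}$,
and its other roots form at most two Frobenius orbits. By
Section~\ref{sec:subst}, each $f_i(T^\ell)$ has at most three irreducible
factors.

For the exceptional primes, part (a) gives at most $p$ factors. This proves the
last assertion of the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:reduction}}
Let $m$ be the largest divisor of $D(q^D-1)$ that is prime to $p$, so that
$\omega_i^m=1$ for all $i$. Take $h$ as in the assumption and put
\[
g(T)=Th(T^m).
\]
Its degree $N=1+m\deg h$ is greater than $1$. It is prime to $D$, because every
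prime factor of $D$ divides $m\deg h$.

Let $g(\theta)=1$. Then $\theta^m$ is a root of $Th(T)^m-1$, which is irreducible
of degree $N$. So $\theta$ has degree $N$ over $\F_q$. The symmetry of $g$ now
identifies all the fibers that we need:
\[
g(\omega_i\theta)=\omega_i\,g(\theta)=\omega_i.
\]
The field $\F_q(\omega_i\theta)$ thus contains $\omega_i$ and $\theta$, so it has
degree $d_iN$. Hence $f_i(g(T))$ is irreducible for every $i$.

The polynomials $f_i(g(T))$ do not vanish at $0$, so they form an admissible
family. We apply the same argument to this family and repeat. The compositions
of the resulting substitutions show that $f_1,\ldots,f_s$ satisfy (H). \qed

\subsection{An example over $\F_2$}\label{sec:example}
There are $13$ irreducible polynomials over $\F_2$, other than $X$, whose degree
divides $6$. Their product is $X^{63}-1$. We show that this family satisfies
(H).

The polynomial $u^7+u+1$ is irreducible and $127$ is prime. So Frobenius
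permutes the non-zero roots of $T^{2^7}+T^2+T$ cyclically, and $T^{127}+T+1$ is
irreducible. Let $\theta$ be one of its roots and put $g=T^{127}+T$. If
$\omega^{63}=1$, then $g(\omega\theta)=\omega$. As above, $g-\omega$ is
irreducible over $\F_2(\omega)$.

The order of $\omega\theta$ is divisible by the prime $\ell=2^{127}-1$, while
$\ell^2\nmid2^{6\cdot127}-1$. So $\omega\theta$ is not an $\ell$-th power in
$\F_2(\omega\theta)$. By Lemma~\ref{lem:tower}, all $13$ polynomials stay
irreducible under the substitution $T^{127\ell^j}+T^{\ell^j}$, for every
$j\geq0$.

\end{document}
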